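\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Gaussian maps for curves on Enriques surfaces]
{A short proof of the surjectivity of Gaussian maps \\ for curves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


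\begin{abstract}
We give a short proof of the theorem of Knutsen and Lopez on the surjectivity of the Gaussian maps
$\Phi_{M,\omega_C}$ of a curve $C$ that is general in a linear system on an Enriques surface. The hard
case is that of tetragonal curves. We settle it in all genera $g \geq 7$ at once, by comparing the
conics through the divisors of the $g^1_4$ with the quadrics through the fibres of an elliptic
fibration of the surface.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The Gaussian maps of a projective curve constrain the varieties of which it can be a linear section.
We work over $\CC$ and begin with the definition.

\begin{notation}
For a line bundle $M$ on a smooth irreducible curve $C$, let $R(M,\omega_C)$ be the kernel of
$H^0(M) \otimes H^0(\omega_C) \to H^0(M \otimes \omega_C)$. The local expression
$s \otimes t \mapsto s\,dt - t\,ds$ defines the Gaussian map
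\[ \Phi_{M,\omega_C} : R(M,\omega_C) \longrightarrow H^0(M \otimes \omega_C^2). \]
\end{notation}

Wahl found that $\Phi_{\omega_C,\omega_C}$ fails to be surjective for hyperplane sections of K3 surfaces
(see \cite{wa}). Knutsen, Lopez and Mu\~noz \cite{klm} later used Gaussian maps to bound the genus of
threefolds with an Enriques surface as hyperplane section. They relied on the following result, which we
reprove here.

\begin{mainthm}[Knutsen--Lopez \cite{kl}]
Consider a base-point free line bundle $L$ with $L^2 \geq 4$ on an Enriques surface $S$, a general
curve $C \in |L|$ and any line bundle $M$ on $C$. Each of the following conditions implies that
$\Phi_{M,\omega_C}$ is surjective:
\begin{itemize}
\item[(i)] $L^2 = 4$ and $h^0(4L_{|C} - M) = 0$;
\item[(ii)] $L^2 = 6$ and $h^0((3L + K_S)_{|C} - M) = 0$;
\item[(iii)] $L^2 \geq 8$ and $h^0(2L_{|C} - M) = 0$;
\item[(iv)] $L^2 \geq 12$ and $h^0(2L_{|C} - M) = 1$;
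\item[(v)] $H^1(M) = 0$, $\deg M \geq \frac12 L^2 + 2 \geq 6$ and $h^0(2L_{|C} - M) \leq \Cliff(C) - 2$.
\end{itemize}
\end{mainthm}

The difficulty lies in (iv) when $C$ is tetragonal. One must then show that Schreyer's invariant $b_2$ of
$C$ is positive, which means that the canonical model of $C$ is not cut out by a quadric on a surface of
degree $g-1$. The proof in \cite{kl}, the only one we know of, starts from the classification of these
surfaces and determines the pencils of low degree on their quadric sections. It then excludes the genera
$7$, $8$, $9$ and $g \geq 10$ by separate arguments.

We compute $b_2$ directly. The $g^1_4$ is cut out by an elliptic fibration of $S$, whose smooth fibres are
quartic curves in $\PP^3$. The quadrics through the fibres form a rank two bundle $\F_S$ on $\PP^1$ that
does not depend on $C$. It maps to the bundle of conics $\F_C = \OO(b_1) \oplus \OO(b_2)$ of $C$, and the
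map kills a vector over each of the two double fibres. These two vectors are general when $C$ is
general, and this forces $b_2 \geq 1$. The argument is in Section \ref{tetraenr}. It needs neither
surfaces of degree $g-1$ nor the uniqueness of the $g^1_4$, and it treats all genera and all Enriques
surfaces, nodal or not, in the same way.

The general criteria for surjectivity are proved in Section \ref{general}. They are variants of
\cite[Prop.~2.11, Cor.~2.13 and Prop.~2.18]{kl}, which build on unpublished work of Tendian and on
\cite{bel}, and the idea of projecting from points of the curve comes from \cite{bel}. We derive them
from one observation about singular quadrics, which replaces the use of property $N_2$ in \cite{kl}.

The division into cases by Clifford index, and the reduction to $b_2 \geq 1$, are those of \cite{kl}. The
bundle of conics goes back to \cite{sch} and \cite{ce}, and relative multiplication maps are a standard
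tool for fibred surfaces (see for instance \cite{cp}). Apart from standard facts on curves and Enriques
surfaces, we quote three results. Two are classical: the normal generation theorem of Green and
Lazarsfeld, and Schreyer's description of tetragonal curves. The third, Theorem \ref{gonality}, comes
from \cite{bn1, bn2} and is also an external input of \cite{kl}. It serves only to bound the Clifford
index of $C$ from below, and it does not determine $b_2$.

\section{General criteria for surjectivity}
\label{general}

In this section $C \subset \PP^{g-1}$ is a smooth nonhyperelliptic curve of genus $g \geq 3$ in its
canonical embedding, $N$ is its normal bundle, $K = K_C$, and $M$ is a line bundle on $C$.

For $g \geq 4$, the Clifford index $\Cliff(C)$ is the minimum of $\deg A - 2h^0(A) + 2$ over the line
bundles $A$ with $h^0(A) \geq 2$ and $h^1(A) \geq 2$. One has $\Cliff(C) \leq \frac{g-1}{2}$ and
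$\Cliff(C) \leq \gon(C) - 2$, where $\gon(C)$ is the gonality. If $\Cliff(C) \leq 2$, the last inequality
is an equality unless $C$ is a smooth plane quintic or sextic (see \cite{elms}).

\subsection{The normal bundle and singular quadrics}

\begin{lemma}[{\cite[Prop.~1.10]{wa}}]
\label{wahl}
If $H^0(N \otimes M^{-1}) = 0$, then $\Phi_{M,\omega_C}$ is surjective.
\end{lemma}

\begin{proof}
The Euler sequence identifies $R(M,\omega_C)$ with
$H^0(\Omega^1_{\PP^{g-1}}|_C \otimes \omega_C \otimes M)$, and $\Phi_{M,\omega_C}$ with the map induced by
$\Omega^1_{\PP^{g-1}}|_C \to \omega_C$, up to a nonzero scalar. So its cokernel injects into
$H^1(N^* \otimes \omega_C \otimes M) = H^0(N \otimes M^{-1})^*$.
\end{proof}

Put $B = 2K - M$. We view a section $\sigma \in H^0(N \otimes M^{-1})$ as a homomorphism
$\sigma : N^*(2K) \to B$. A quadric $Q$ containing $C$ has a differential $dQ \in H^0(N^*(2K))$. The fibre
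of $N^*(2K)$ at $p \in C$ can be identified with the space $H^0(K - 2p)$ of linear forms vanishing on the
tangent line at $p$, and then $dQ(p)$ is the polar form $Q(p,\cdot)$. The section $\sigma(dQ)$ of $B$
vanishes at every point of $C$ where $Q$ is singular. Hence, for a reduced divisor $D$ on $C$,
\begin{equation}
\label{kill}
\text{if $Q$ is singular along $D$ and $H^0(B - D) = 0$, then $\sigma(dQ) = 0$.}
\end{equation}
The condition $H^0(B-D) = 0$ holds as soon as $D$ consists of at least $h^0(B)$ general points.

To count singular quadrics we use the following result.

\begin{thm}[{Green--Lazarsfeld \cite[Thm.~1]{gl}}]
\label{GL}
Let $g \geq 4$ and let $A$ be a very ample line bundle on $C$ with
$\deg A \geq 2g + 1 - 2h^1(A) - \Cliff(C)$. Then $A$ is normally generated. In particular
$\Sym^2 H^0(A) \to H^0(2A)$ is onto.
\end{thm}

\begin{prop}
\label{cliff}
If $g \geq 4$ and $h^0(2K - M) \leq \Cliff(C) - 2$, then $H^0(N \otimes M^{-1}) = 0$.
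\end{prop}

\begin{proof}
Put $m = h^0(B)$. Let $D$ be a reduced divisor of degree $n \leq m + 1 \leq \Cliff(C) - 1$. The quadrics
containing $C$ and singular along $D$ form the space
\[ I(D) = \Ker \{ \Sym^2 H^0(K - D) \to H^0(2K - 2D) \}. \]
Since $n + 2 < \gon(C)$, the bundle $K - D$ is very ample and $h^1(K-D) = 1$. Theorem \ref{GL} applies to
it and gives
\begin{equation}
\label{count}
\dim I(D) = \binom{g - n + 1}{2} - (3g - 3 - 2n).
\end{equation}
Now let $\deg D = m$ and let $p \in C$ be a point outside $D$. The map
\begin{equation}
\label{polar}
I(D) \longrightarrow H^0(K - 2p - D), \qquad Q \longmapsto dQ(p),
\end{equation}
has kernel $I(D + p)$. By \eqref{count} its rank is $g - m - 2 = h^0(K - 2p - D)$, so it is onto.

Fix $\sigma \in H^0(N \otimes M^{-1})$ and $p \in C$. Choose general points $x_1, \ldots, x_{g-2}$ of $C$
and a basis $\ell_1, \ldots, \ell_{g-2}$ of $H^0(K - 2p)$ with $\ell_j(x_k) = 0$ for $k \neq j$. As
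$m \leq g - 3$, each $\ell_j$ vanishes on a divisor $D$ made of $m$ of these points. By \eqref{polar} we
can write $\ell_j = dQ(p)$ with $Q \in I(D)$, and then $\sigma(\ell_j) = 0$ by \eqref{kill}. Thus $\sigma$
vanishes at every point $p$.
\end{proof}

\subsection{Tetragonal curves}
\label{tetra}

Assume now that $\Cliff(C) = 2$, so that $g \geq 5$, and that $f : C \to \PP^1$ is a morphism of degree
$4$. Put $A = f^*\OO(1)$. Let $\E_C \subset f_*\omega_C$ be the subsheaf generated by the global sections.
It is a bundle of rank $3$, and the image $X$ of $\PP(\E_C) \to \PP^{g-1}$ is the rational normal scroll
swept out by the planes spanned by the fibres of $f$. We recall two facts from
\cite[\S\S 1, 2 and 6.2]{sch}.
\begin{itemize}
\item[(S1)] Let $v_1, v_2$ and $u_1, \ldots, u_{g-3}$ be bases of $H^0(A)$ and $H^0(K - A)$. The
$2 \times 2$ minors of the matrix of linear forms $(v_i u_j)$ generate the ideal of $X$. The map
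$\PP(\E_C) \to X$ is an isomorphism away from the vertex, which is the locus where all entries vanish.
\item[(S2)] In $\PP(\E_C)$ the curve $C$ is the complete intersection of two divisors of classes
$2\xi - b_1 \Pi$ and $2\xi - b_2 \Pi$, with $b_1 \geq b_2$ and $b_1 + b_2 = g - 5$. Here $\xi$ is the
hyperplane class and $\Pi$ is the class of a fibre.
\end{itemize}
Twisting the Koszul resolution of the ideal of $C$ by $2\xi$ and pushing it forward to $\PP^1$, we obtain
the \emph{bundle of conics}
\begin{equation}
\label{conics}
\F_C := \Ker \{ \Sym^2 \E_C \to f_*(\omega_C^2) \} \cong \OO(b_1) \oplus \OO(b_2).
\end{equation}
It is a subbundle of $\Sym^2 \E_C$, because $f_*(\omega_C^2)$ is torsion free.

\begin{prop}
\label{b2crit}
If $h^0(2K - M) \leq b_2$, then $H^0(N \otimes M^{-1}) = 0$.
\end{prop}

\begin{proof}
If $p$ were a base point of $K - A$, then $|A + p|$ would be a $g^2_5$, against $\Cliff(C) = 2$. So $C$
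misses the vertex of $X$, and (S2) gives $N_{C/X} \cong \bigoplus_i \OO_C(2K - b_i A)$.

Choose general points $x_1, \ldots, x_{g-3}$ of $C$, and the basis in (S1) so that $u_j(x_l) = 0$ for
$l \neq j$. The minor on the columns $j, k$ is then singular at the $g - 5$ points $x_l$ with
$l \neq j, k$. Since $h^0(B) \leq b_2 \leq g - 5$, it follows from \eqref{kill} that any
$\sigma \in H^0(N \otimes M^{-1})$ kills the differentials of all the minors. Therefore $\sigma$ lies in
\[ H^0(N_{C/X} \otimes M^{-1}) = H^0(B - b_1 A) \oplus H^0(B - b_2 A). \]
This space is zero: if $B - b_i A$ were effective, we would have $h^0(B) \geq b_i + 1 > b_2$.
\end{proof}

\section{Background on Enriques surfaces}
\label{background}

Let $S$ be an Enriques surface, so that $2K_S \sim 0$ and $h^1(\OO_S) = h^2(\OO_S) = 0$. We write $\sim$
for linear and $\equiv$ for numerical equivalence. For a divisor $D$ with $D^2 > 0$, let $\phi(D)$ be the
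minimum of $|D.E|$ over all $E \in \Pic S$ with $E^2 = 0$ and $E \not\equiv 0$. We need two standard
facts.
\begin{itemize}
\item[(E1)] An effective divisor $D$ with $D^2 > 0$ is base-point free if and only if it is nef and
$\phi(D) \geq 2$ \cite[Prop.~3.1.4, Prop.~3.1.6 and Thm.~4.4.1]{cd}. By adjunction and Riemann--Roch, this
says that $D.\Delta \geq \Delta^2 + 2$ for every divisor $\Delta > 0$ with $\Delta^2 \in \{-2, 0\}$.
\item[(E2)] If $D$ is nef and $D^2 > 0$, there is an elliptic fibration $\pi : S \to \PP^1$ whose two
multiple fibres $2E_1, 2E_2$ satisfy $D.E_i = \phi(D)$ \cite[Cor.~2.7.1, Prop.~2.7.1 and Thm.~3.2.1]{cd}.
One has $K_S \sim E_1 - E_2$ and $h^0(\OO_S(E_i)) = 1$ \cite[VIII.17]{bpv}.
\end{itemize}

From now on $L$ is a base-point free line bundle on $S$ with $L^2 = 2g - 2 \geq 4$, and $H = L + K_S$.
Then $h^0(L) = h^0(H) = g$, and $H$ is base-point free by (E1). A general $C \in |L|$ is smooth and
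irreducible of genus $g$, and restriction gives $H^0(H) \cong H^0(\omega_C)$.

\begin{lemma}
\label{nonhyp}
A general curve $C \in |L|$ is not hyperelliptic.
\end{lemma}

\begin{proof}
Suppose it is. Let $\varphi_L, \varphi_H$ be the morphisms defined by $L$ and $H$, and let $(x, C)$ be a
general point of the irreducible variety $\{(x,C) \in S \times |L| : x \in C\}$. The set
$T = \varphi_H^{-1}(\varphi_H(x))$ is finite, as $H^2 > 0$. Since $C$ is general among the members of $|L|$
through $x$, every $y \in T \cap C$ satisfies $\varphi_L(y) = \varphi_L(x)$. The hyperelliptic conjugate of
$x$ is such a point, because $\varphi_H$ induces the canonical map of $C$. Hence the restriction of
$\varphi_L$ to $C$ factors through the $g^1_2$, and $L_{|C} \sim (g-1) g^1_2 \sim K_C$. But
$h^0(L_{|C}) = h^0(L) - 1 = g - 1$.
\end{proof}

For $L^2 \geq 8$ we use the known value of the gonality. Let $\mu(L)$ be the minimum of $D.L - 2$ over the
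effective divisors $D \not\equiv L$ with $D^2 = 4$ and $\phi(D) = 2$.

\begin{thm}[{\cite[Thm.~1.3 and Prop.~4.13]{bn1}, \cite[Prop.~3.1]{bn2}}]
\label{gonality}
If $L^2 \geq 8$, a general curve $C \in |L|$ is not isomorphic to a smooth plane curve, and
\[ \gon(C) = \min \{ 2\phi(L),\ \mu(L),\ \lfloor L^2/4 \rfloor + 2 \}. \]
\end{thm}

\begin{cor}
\label{cliffbound}
Let $C \in |L|$ be general. If $L^2 \geq 8$, then $\Cliff(C) \geq 2$. If $L^2 \geq 12$ and
$\phi(L) \geq 3$, then $\Cliff(C) \geq 3$.
\end{cor}

\begin{proof}
The Hodge index theorem gives $\mu(L) \geq 2\sqrt{L^2} - 2$. So $\gon(C) \geq 4$ in the first case and
$\gon(C) \geq 5$ in the second. As $C$ is not a plane curve, either $\Cliff(C) \geq 3$ or
$\Cliff(C) = \gon(C) - 2$.
\end{proof}

\section{Tetragonal curves on Enriques surfaces and their bundles of conics}
\label{tetraenr}

In this section $L^2 \geq 12$, that is $g \geq 7$, and $\phi(L) = 2$. Fix a fibration $\pi$ as in (E2),
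with double fibres $2E_i = \pi^{*}(t_i)$ and $L.E_i = 2$ for $i = 1, 2$. For a general $C \in |L|$ the map
$f = \pi_{|C}$ has degree $4$, and $\Cliff(C) = 2$ by Corollary \ref{cliffbound}. So we are in the setting
of \S\ref{tetra}. Our aim is a new proof of the following statement, which is \cite[Thm.~5.1]{kl}.

\begin{thm}
\label{b2}
For a general curve $C \in |L|$ we have $b_2 \geq 1$.
\end{thm}

\subsection{The quadrics through the elliptic fibres}

Let $Z$ be a fibre of $\pi$ or one of the $E_i$, and let $D \equiv kL$ with $k \geq 1$. Then $H^1(D) = 0$
by Kawamata--Viehweg vanishing. Also $H^2(D - Z) = 0$, since $K_S + Z - D$ has negative degree on the nef
divisor $E_1$. Hence $h^1(D_{|Z}) = 0$ and $h^0(D_{|Z}) = D.Z$. In particular the spaces
\[ W_i = H^0(L_{|E_i}), \qquad V_i = H^0(H_{|E_i}) \]
have dimension $2$. Moreover $R^1\pi_*\OO_S(kH) = 0$, and $\pi_*\OO_S(kH)$ is a bundle of rank $4k$ whose
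fibre at any $t \in \PP^1$ is $H^0(kH_{|\pi^*(t)})$. Put $\E_S = \pi_* \OO_S(H)$. From
$\chi(kH) = k^2(g-1) + 1$ we get
\begin{equation}
\label{degrees}
\deg \E_S = g - 4, \qquad \deg \pi_*\OO_S(2H) = 4g - 11.
\end{equation}

\begin{lemma}
\label{restriction}
The line bundles $L - E_i$ are base-point free, the restriction map $H^0(L) \to W_1 \oplus W_2$ is onto,
and $\E_S$ is globally generated.
\end{lemma}

\begin{proof}
Let $E$ be $E_1$ or $E_2$. Then $(L-E)^2 > 0$ and $L - E$ is effective by Riemann--Roch. We check the
inequality in (E1) for a divisor $\Delta > 0$ with $\Delta^2 \in \{-2,0\}$. If $E.\Delta = 0$, it holds
because it holds for $L$. Suppose $E.\Delta \geq 1$. The rational class $G = L - \frac{L^2}{4} E$ has
$G^2 = 0$ and $G.E = 2$. The orthogonal projection of $\Delta$ to the plane spanned by $E$ and $G$ has
square $(E.\Delta)(G.\Delta)$, and this is at least $\Delta^2$ by the Hodge index theorem. As
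$\Delta^2 \leq 0$, we get $G.\Delta \geq \Delta^2$, so
\[ (L - E).\Delta = G.\Delta + \Big(\frac{L^2}{4} - 1\Big) E.\Delta \geq \Delta^2 + 2. \]
Thus $L - E$ is base-point free.

It follows that the sections of $L$ vanishing on $E_2$ have no common zero on $E_1$. Since $L.E_1 > 0$,
their restrictions to $E_1$ span a space of dimension at least $2$, which must be $W_1$. The same holds
with the indices exchanged, so $H^0(L) \to W_1 \oplus W_2$ is onto.

Finally $L - E_1 - E_2 \sim H - 2E_1$, so $h^0(\E_S(-1)) = g - 4 = h^0(\E_S) - 4$. This means that all four
summands of $\E_S$ have nonnegative degree.
\end{proof}

A smooth fibre of $\pi$ is embedded by the restriction of $H$ as an elliptic normal quartic in $\PP^3$.
It lies on exactly a pencil of quadrics, all of rank at least $3$. So the multiplication map
\[ \nu : \Sym^2 \E_S \longrightarrow \pi_* \OO_S(2H), \]
between bundles of ranks $10$ and $8$, is generically onto. Its kernel is a subbundle of rank $2$,
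\[ \F_S := \Ker \nu \cong \OO(a_1) \oplus \OO(a_2), \qquad a_1 \geq a_2. \]

Let $\theta$ be a rational section of $K_S$ with divisor $E_1 - E_2$. Multiplication by $\theta$ gives an
exact sequence $0 \to L_{|E_1} \to H_{|2E_1} \to H_{|E_1} \to 0$. Taking sections, and doing the same with
the indices exchanged, we get exact sequences
\begin{equation}
\label{filtration}
0 \longrightarrow W_i \longrightarrow \E_S|_{t_i} \longrightarrow V_i \longrightarrow 0.
\end{equation}
In this way we regard $W_i$ as a subspace of the fibre $\E_S|_{t_i}$.

\begin{lemma}
\label{quadrics}
We have:
\begin{itemize}
\item[(a)] $\F_S|_{t_i} \subset \Sym^2 W_i$ for $i = 1, 2$;
\item[(b)] $a_1 + a_2 \geq g - 7$;
\item[(c)] $3a_2 \geq g - 11$.
\end{itemize}
In particular $a_1 + a_2 \geq 0$ and $a_2 \geq -1$.
\end{lemma}

\begin{proof}
We claim that the map $\nu|_{t_i} : \Sym^2 H^0(H_{|2E_i}) \to H^0(2H_{|2E_i})$ has kernel $\Sym^2 W_i$. It
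kills $\Sym^2 W_i$, because a product of two sections vanishing on $E_i$ is zero on $2E_i$. On the other
two graded pieces of the filtration given by \eqref{filtration}, it induces the multiplication maps
\[ W_i \otimes V_i \to H^0((L+H)_{|E_i}), \qquad \Sym^2 V_i \to H^0(2H_{|E_i}). \]
Now $V_i$ is a base-point free pencil mapping $E_i$ onto $\PP^1$, so the second map is injective. By the
base-point free pencil trick, the kernel of the first is $H^0((L-H)_{|E_i}) = H^0(\OO_{E_i}(E_i))$. This is
zero, because $h^0(\OO_S(E_i)) = 1$ and $h^1(\OO_S) = 0$. The claim follows, and with it (a).

By the claim $\nu$ has rank $7$ at $t_1$ and at $t_2$, so the torsion sheaf $\Coker \nu$ has length at
least $2$. Since $\deg \Sym^2 \E_S = 5 \deg \E_S$, we obtain (b) from \eqref{degrees}:
\[ a_1 + a_2 \geq 5(g-4) - (4g - 11) + 2 = g - 7. \]

By Lemma \ref{restriction} we can write $\E_S = \bigoplus_{j=1}^4 \OO(e_j)$ with $e_j \geq 0$ and
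$\sum e_j = g - 4$. The inclusion $\OO(a_1) \to \Sym^2 \E_S$ is a symmetric $4 \times 4$ matrix of forms
on $\PP^1$ of degrees $e_j + e_k - a_1$. Its rank is at least $3$ at a general point, and at most $2$ at
$t_1$ and $t_2$ by (a). So some $3 \times 3$ minor is a nonzero form with at least two zeros. Its degree
is at most $2(g-4) - 3a_1$, whence $3a_1 \leq 2g - 10$. Together with (b), this gives (c).
\end{proof}

\subsection{Restriction to a general curve}

\begin{proof}[Proof of Theorem \ref{b2}]
Let $s \in H^0(L)$ be a general section, $C$ its zero locus and $s_i \in W_i$ its restriction to $E_i$.

By Lemma \ref{quadrics}(a), the fibre $\F_S|_{t_i}$ is a two-dimensional space of binary quadratic forms.
Divisibility by $s_i$ is one linear condition on $\Sym^2 W_i$, so there is a nonzero
$q_i \in \F_S|_{t_i}$ divisible by $s_i$. Up to scalars, a nonzero quadratic form has at most two linear
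factors. Hence $q_i$ is unique up to a scalar for general $s_i$, and $[s_i] \mapsto [q_i]$ is a nonconstant
rational map of projective lines. By Lemma \ref{restriction} the pair $(s_1, s_2)$ is general in
$W_1 \oplus W_2$. Therefore
\begin{equation}
\label{generalpair}
(\CC q_1, \CC q_2) \text{ is a general pair of lines in $\F_S|_{t_1}$ and $\F_S|_{t_2}$.}
\end{equation}

As $\E_S$ is globally generated and $H^0(H) \cong H^0(\omega_C)$, restriction to $C$ gives a surjection
$\rho : \E_S \to \E_C$. It is compatible with multiplication, so $\Sym^2 \rho$ induces a map
\[ \psi : \F_S \longrightarrow \F_C. \]
At a general point of $\PP^1$, the map $\psi$ restricts the quadrics through an elliptic normal quartic
to a plane. None of these quadrics contains a plane, so $\psi$ is generically injective. Both bundles have
rank $2$, so $\psi$ is generically an isomorphism.

The section $\theta s$ of $\E_S$ over $\PP^1 \setminus \{t_2\}$ is killed by $\rho$, and its value at $t_1$
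is $s_1$. So $\rho|_{t_1}(s_1) = 0$, and in the same way $\rho|_{t_2}(s_2) = 0$. Since $s_i$ divides $q_i$
and $\F_C$ is a subbundle of $\Sym^2 \E_C$, we conclude that $\psi|_{t_i}(q_i) = 0$ for $i = 1, 2$.

Suppose now that $b_2 \leq 0$. By \eqref{conics} there is a nonzero map $\F_C \to \OO$. Composing it with
$\psi$ gives a nonzero map
\[ \kappa : \F_S = \OO(a_1) \oplus \OO(a_2) \longrightarrow \OO
\qquad \text{with} \qquad \kappa|_{t_1}(q_1) = 0, \quad \kappa|_{t_2}(q_2) = 0. \]
If $a_1 > 0$, then $\kappa$ vanishes on $\OO(a_1)$ and is given by a form of degree $-a_2 \leq 1$. By
\eqref{generalpair} we have $q_i \notin \OO(a_1)|_{t_i}$, so this form vanishes at both $t_1$ and $t_2$,
and $\kappa = 0$. If $a_1 \leq 0$, then $a_1 = a_2 = 0$, because $a_1 + a_2 \geq 0$. So $\F_S$ is trivial
and $\kappa$ is a constant linear form on $\CC^2$. By \eqref{generalpair} the vectors $q_1, q_2$ are a
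basis of $\CC^2$, and again $\kappa = 0$. This contradiction proves that $b_2 \geq 1$.
\end{proof}

\begin{rem}
Although we do not need it, the same proof gives the exact value $b_2 = \lfloor \frac{g-5}{2} \rfloor$.
Put $b = \lfloor \frac{g-7}{2} \rfloor$. Then $a_1 + a_2 \geq 2b$ by Lemma \ref{quadrics}(b). We also have
$a_2 \geq b - 1$. For $g \leq 10$ this follows from Lemma \ref{quadrics}(c). For $g \geq 11$ it follows by
induction: $L - 2E_1$ is base-point free by two applications of Lemma \ref{restriction}, and passing from
$L$ to $L - 2E_1$ lowers $g$ by $4$ and lowers $a_2$ and $b$ by $2$. The last paragraph of the proof, applied
to $\F_S(-b)$ and $\F_C(-b)$, now gives $b_2 > b$, while $2b_2 \leq g-5$ by (S2). So when $\phi(L) = 2$,
Proposition \ref{b2crit} allows one to weaken (iv) to $L^2 \geq 12$ and
$h^0(2L_{|C} - M) \leq \frac14 L^2 - 2$.
\end{rem}

\section{Proof of the theorem of Knutsen and Lopez}

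\begin{proof}
By Lemma \ref{nonhyp} the curve $C$ is nonhyperelliptic, of genus $g = \frac12 L^2 + 1 \geq 3$. By Lemma
\ref{wahl} it is enough to show that $H^0(N \otimes M^{-1}) = 0$. Recall that $K_C \sim (L + K_S)_{|C}$,
so that $2K_C \sim 2L_{|C}$.

In case (i) the canonical model of $C$ is a plane quartic, so $N = \OO_C(4K_C)$ and the required vanishing
is the hypothesis. In case (ii) it is the complete intersection of a quadric and a cubic, so
$N = \OO_C(2K_C) \oplus \OO_C(3K_C)$. The hypothesis reads $h^0(3K_C - M) = 0$, and it implies
$h^0(2K_C - M) = 0$.

In the remaining cases $g \geq 5$. Proposition \ref{cliff} applies directly in case (v). By Corollary
\ref{cliffbound} it also applies in case (iii), and in case (iv) when $\phi(L) \geq 3$. By (E1) this leaves
only case (iv) with $\phi(L) = 2$. There $h^0(2K_C - M) = 1 \leq b_2$ by Theorem \ref{b2}, and Proposition
\ref{b2crit} completes the proof.
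\end{proof}

\end{document}
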